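\documentclass[a4paper,notitlepage]{revtex4}
\usepackage{times}
\usepackage{amsmath,amsfonts}

\begin{document}

\title{On the limit to the excitation of a single atom by a multiphoton pulse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
As long as only one photon is present, an atom absorbs light like an optical
resonator. If the beam covers a fraction $\eta$ of the dipole pattern, the best
pulse is a rising exponential and the excitation probability is $\eta$. With more
photons the atom saturates and the analogy ends. Here we ask how well the atom can
be excited by $N$ photons when every pulse shape and every quantum state of light
is allowed. We show that the smallest probability of missing the excited state is
$\pi^2(1-\eta)/(16\eta N)$, up to a relative correction of order $(\eta N)^{-1/2}$
that is uniform in $\eta$, and we derive an explicit lower bound valid for all $N$.
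The limit is reached by the time reverse of stimulated emission. For classical
light the optimum is $\pi^2/(16\eta N)$. An atom illuminated from half the solid
angle can therefore be inverted with half as many photons if the light is
nonclassical, and asymptotically with no fewer. In both cases the envelope of any
pulse approaching the limit must converge to the rising half of a Lorentzian.
\end{abstract}

\maketitle

\section{Introduction}

Bringing a two-level atom into its excited state is an elementary task of quantum
optics. A single photon accomplishes it with certainty if it is the time reverse of
a spontaneously emitted one \cite{stobinska2009}. Heugel \emph{et al.}\
\cite{heugel2010} related this process to the loading of an optical resonator. They
found that a rising exponential is stored completely in a single-ended resonator
and to 50\% in a symmetric one, and conjectured the same 50\% for an atom
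illuminated from half the solid angle. For one photon the matter is settled. If the
beam covers a fraction $\eta$ of the dipole-weighted solid angle, the largest
excitation probability is $\eta$ \cite{wang2011,rag2017}.

Real optics have $\eta<1$, so a higher probability requires more photons. This is
where the resonator stops being a guide, as noted in Ref.~\cite{heugel2010}. The
closest earlier work on this regime is by Rag and Gea-Banacloche \cite{rag2017}.
Let $\varepsilon$ be the probability that the atom is not excited, which we call
the error. For coherent pulses of a given shape and large mean photon number $N$
they found $\varepsilon\simeq C_0/(\eta N)$, with $C_0=0.925$ for a rectangular,
$0.916$ for a Gaussian and $0.641$ for a rising exponential pulse. They also found
that a number state in the same mode lowers the error by $\pi^2/(16N)$. These
results concern particular pulses. They leave open what other shapes, squeezing or
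entanglement among the photons can achieve.

Related limits address different questions. The energy bounds for quantum gates
\cite{gea2002,ozawa2002} do not carry over to the preparation of one state, which
is free of error at $\eta=N=1$. Other studies treat coherent \cite{igeta2013} or
squeezed \cite{shahmoon2009} control fields, minimum-energy classical pulses under
transverse relaxation \cite{stefanatos2009}, or the speed of a gate driven by an
arbitrary state \cite{restrepo2026}.

Here we optimize over all states. Let $\varepsilon_{\rm q}$ be the infimum of the
error over all states of the beam with mean photon number at most $N$. Let
$\varepsilon_{\rm cl}$ be the infimum over the classical ones, i.e., over mixtures
of coherent states. With the abbreviation $M=\eta N$, we show that for all $N$ and
all $0<\eta\le1$
\begin{equation}
\label{eq:Bounds}
\varepsilon_{\rm q}\ge\frac{\pi^2}{16}\,\frac{1-\eta}{(\sqrt M+9)^2},
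\qquad
\varepsilon_{\rm cl}\ge\frac{\pi^2}{16}\,\frac{1}{(\sqrt M+1)^2}.
\end{equation}
We also construct pulses that reach these bounds for large $M$, so that
\begin{equation}
\label{eq:Main}
\varepsilon_{\rm q}=\frac{\pi^2}{16}\,\frac{1-\eta}{\eta N}
\left[1+O(M^{-1/2})\right],
\qquad
\varepsilon_{\rm cl}=\frac{\pi^2}{16}\,\frac{1}{\eta N}
\left[1+O(M^{-1/2})\right].
\end{equation}
Throughout, the constants implied by $O(\cdot)$ depend neither on $\eta$ nor on
$N$. Finally, we show that the optimal envelope is asymptotically unique. It is
proportional to $1/(1+\kappa_0^2t^2)$ for $t<0$, where $\kappa_0$ is $4\eta N/\pi$
times the atomic decay rate.

\section{Comparison of the excitation schemes}
\label{sec:Schemes}

We use the usual rotating-wave and Markov description of an atom in a travelling
field, as in Refs.~\cite{wang2011,rag2017}. Time is measured in units of the
lifetime of the excited state, and $\sigma=|g\rangle\langle e|$. The atom couples
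to the field
\begin{equation}
c(t)=\sqrt\eta\,a(t)+h\,b(t),\qquad h=\sqrt{1-\eta},
\end{equation}
where $[a(t),a^\dagger(s)]=[b(t),b^\dagger(s)]=\delta(t-s)$. The channel $a$ is the
part of the dipole pattern covered by the beam and $b$ is the rest. They correspond
to the two mirrors of the resonator. The propagator $U=U(t,s)$ obeys the normally
ordered equations \cite{hudson1984,gardiner1985}
\begin{align}
\partial_tU&=\sigma^\dagger U c(t)-c^\dagger(t)\sigma U
-\tfrac12\sigma^\dagger\sigma U,\label{eq:Forward}\\
-\partial_sU&=U\sigma^\dagger c(s)-c^\dagger(s)U\sigma
-\tfrac12U\sigma^\dagger\sigma,\label{eq:Backward}
\end{align}
with $U(s,s)=1$. It is unitary, conserves the number of excitations, and acts only
on the atom and on the field modes with arrival times in $[s,t]$.

The atom is in $|g\rangle$ at an arbitrary initial time $t_i<0$, and $b$ is in the
vacuum state. The state of $a$ is restricted only by
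$\int\langle a^\dagger a\rangle\,dt\le N$. Mixed states are included by purifying
them with an auxiliary system. We write $\Psi(t)$ for the total state and
parametrize the excitation probability and the error as
\begin{equation}
p(t)=\sin^2\varphi(t),\qquad \varepsilon=1-p(0)=\sin^2\beta,
\end{equation}
with angles in $[0,\pi/2]$. Before $t_i$ we set $p=0$ and take the field to be
empty.

For a coherent state with amplitude $f(t)=\langle c(t)\rangle$ the model reduces to
the optical Bloch equations \cite{mollow1975},
\begin{equation}
\label{eq:Bloch}
\dot\rho=[f\sigma^\dagger-f^*\sigma,\rho]+\mathcal D\rho,\qquad
\mathcal D\rho=\sigma\rho\sigma^\dagger-\tfrac12\{\sigma^\dagger\sigma,\rho\}.
\end{equation}

\subsection{Optimal excitation with classical light}

Consider a coherent state in $a$ with any amplitude and phase modulation, so that
$\int|f|^2dt\le M$. The drive does not change $\Delta=\det\rho$, and
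Eq.~(\ref{eq:Bloch}) gives $\dot\Delta=p^2-\Delta$. Since $1-p\ge\Delta$,
\begin{equation}
\label{eq:ClassicalLoss}
\varepsilon\ge\int_{-\infty}^0e^{t}p(t)^2\,dt .
\end{equation}
The same relation at earlier times shows that $p$ never equals one. The function
$H=\int_0^\varphi\sin^2\!x\,dx$ satisfies $dH/dp=\frac12\tan\varphi$ and
$H\le p\tan\varphi$. From $\dot p\le2|f|\sqrt{p(1-p)}-p$ we thus obtain
$\dot H\le|f|p-H/2$. Integration, the Cauchy--Schwarz inequality and
Eq.~(\ref{eq:ClassicalLoss}) yield
\begin{equation}
H\big|_{t=0}\le\int_{-\infty}^0|f|\,e^{t/2}p\,dt\le\sqrt{M\varepsilon}.
\end{equation}
The left side equals $\pi/4-\int_0^\beta\cos^2\!x\,dx\ge\pi/4-\sqrt\varepsilon$.
This proves the second bound in Eq.~(\ref{eq:Bounds}) for coherent states. The
bound is convex and decreasing in $M$, so it holds for their mixtures too.

For a short pulse, equality in the last step calls for an amplitude proportional to
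$p$. We add a small offset $m=M^{-1/2}$ to make the duration $T$ finite, and define
the pulse on $[-T,0]$ by
\begin{equation}
\label{eq:Pulse}
f=\dot\theta=\kappa\,(m+\sin^2\theta),\qquad\theta(-T)=0,\qquad\theta(0)=\pi/2 .
\end{equation}
For $m\to0$ the solution is $\cot\theta=-\kappa t$, which gives the half Lorentzian
$f=\kappa/(1+\kappa^2t^2)$. With $\theta$ as the integration variable one finds
\begin{equation}
W=\int f^2dt=\frac{\pi\kappa}{4}(1+2m),\qquad
T=\frac{\pi}{2\kappa\sqrt{m(1+m)}},\qquad
I=\int\sin^4\theta\,dt\le\frac{\pi}{4\kappa}.
\end{equation}
In the rest of this section $M$ is large and $\kappa$ is chosen such that
$M-3\le W\le M$. Then
\begin{equation}
\label{eq:Sizes}
T=O(M^{-3/4}),\qquad I\le\frac{\pi^2}{16M}+O(M^{-3/2}).
\end{equation}

Without damping, the pulse carries the atom along
$|v\rangle=\cos\theta|g\rangle+\sin\theta|e\rangle$ and the orthogonal state along
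$|v_\perp\rangle=-\sin\theta|g\rangle+\cos\theta|e\rangle$. We expand
Eq.~(\ref{eq:Bloch}) in a Dyson series in $\mathcal D$, whose terms beyond first
order sum to $O(T^2)$. In first order $|v_\perp\rangle$ is populated at the rate
$|\langle v_\perp|\sigma|v\rangle|^2=\sin^4\theta$, as found in
Ref.~\cite{rag2017}. Hence
\begin{equation}
\label{eq:Coherent}
\varepsilon=I+O(T^2).
\end{equation}
With $W=M$ and Eq.~(\ref{eq:Sizes}), this completes the classical part of
Eq.~(\ref{eq:Main}).

\subsection{Excitation with a number state}

Results for number states can be extracted from those for coherent states by
analytic depoissonization \cite{jacquet1998}. We derive the simple version that is
needed. Let a coherent state of a fixed mode contain $nu$ photons on average, with
$n$ an integer, and let the atom start in $|g\rangle$ or $|e\rangle$. Let $R(u)$ be
the expectation value of a bounded observable that commutes with the number of
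excitations. Then $e^{nu}R(u)=\sum_kR_k(nu)^k/k!$, where $R_k$ is the value for
exactly $k$ photons. Writing $R(u)=\sum_kr_ku^k$ and comparing the coefficients of
$u^n$ gives
\begin{equation}
R_n=\sum_kr_k\prod_{j=0}^{k-1}\Bigl(1-\frac jn\Bigr)
=\sum_kr_k\Bigl[1-\frac{k(k-1)}{2n}+O\Bigl(\frac{k^4}{n^2}\Bigr)\Bigr].
\end{equation}
Suppose that
\begin{equation}
\label{eq:Disc}
R(u)=\cos^2(\pi\sqrt u/2)+O(T)\quad\text{for all complex }|u|\le2 .
\end{equation}
Cauchy's estimates then give $r_k=O(2^{-k})$ and $R''(1)=\pi^2/8+O(T)$, so that
\begin{equation}
\label{eq:Depoisson}
R_n=R(1)-\frac{\pi^2}{16n}+O\Bigl(\frac Tn+\frac1{n^2}\Bigr).
\end{equation}
This is the shift found in Ref.~\cite{rag2017}, here with a bound on the remainder.

To apply it, replace $f$ by $\lambda f$, write the drive as
$\lambda f[\sigma^\dagger-\sigma,\rho]$, and let $R$ be the error. It is an entire
function of $\lambda$. It is also even, because the sign of $\lambda$ can be
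absorbed in $|e\rangle$, and hence it is entire in $u=\lambda^2$. Since
$\int f\,dt=\pi/2$, the undamped propagator is bounded by an absolute constant for
complex $|u|\le2$. The Dyson series therefore gives Eq.~(\ref{eq:Disc}).

From here on in this section $N$ is an integer. Rounding it down changes $M$ by
less than one and does not affect Eq.~(\ref{eq:Main}). With $W=M$ and $n=N$,
Eqs.~(\ref{eq:Sizes}), (\ref{eq:Coherent}) and (\ref{eq:Depoisson}) show that $N$
photons in the mode (\ref{eq:Pulse}) achieve
\begin{equation}
\label{eq:Fock}
\varepsilon\le\frac{\pi^2}{16}\,\frac{1-\eta}{M}+O(M^{-3/2}).
\end{equation}
For fixed $\eta<1$ this is already the leading term of Eq.~(\ref{eq:Main}).
However, the remainder does not carry the factor $1-\eta$. The next scheme removes
this defect.

\subsection{Excitation by time-reversed stimulated emission}

We extend the time-reversal argument of Refs.~\cite{stobinska2009,heugel2010} from
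spontaneous to stimulated emission. Stimulated emission by a travelling photon was
analyzed in Ref.~\cite{rephaeli2012}, and time reversal was used to relate photon
addition to photon subtraction in Refs.~\cite{lund2024,luo2025}.

Let the atom be excited at $t=0$, and let a state $\xi$ of $n=N-1$ photons arrive
during $[0,T]$. In this auxiliary process the photons may use \emph{both} channels.
Let $q$ be the probability that at a late time $L$ the atom is in $|g\rangle$ and
$b$ is empty. In that event the field is in an $N$-photon state $\psi$ of $a$
alone, and $|\langle g,\psi|U(L,0)|e,\xi\rangle|^2=q$.

Let $\mathcal T$ be the antiunitary map that fixes $|g\rangle$, $|e\rangle$ and the
vacuum and sends $a(t),b(t)$ to $-a(-t),-b(-t)$. It turns Eq.~(\ref{eq:Forward})
into the adjoint of Eq.~(\ref{eq:Backward}), so
$\mathcal TU(L,0)\mathcal T^{-1}=U(0,-L)^\dagger$. It follows that
\begin{equation}
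|\langle e,\mathcal T\xi|U(0,-L)|g,\mathcal T\psi\rangle|^2=q .
\end{equation}
The state $\mathcal T\psi$ is thus an admissible input with $\varepsilon\le1-q$.
For $L\to\infty$, $1-q$ tends to the probability that the auxiliary process leaves
at least one photon in $b$.

We make this probability small by destructive interference. Put
$\bar\theta(t)=\theta(-t)$, $\bar f(t)=-f(-t)$ and
$\zeta=\sin\bar\theta\cos\bar\theta$. Without damping, the drive $\bar f$ takes the
atom from $|e\rangle$ to $|g\rangle$ along $|v(\bar\theta)\rangle$, with dipole
$\langle\sigma\rangle=\zeta$. We divide this drive between the channels as
\begin{equation}
\label{eq:Mode}
\alpha_a=(\bar f-h^2\zeta)/\sqrt\eta,\qquad\alpha_b=h\zeta .
\end{equation}
Then $\sqrt\eta\,\alpha_a+h\alpha_b=\bar f$, and $\alpha_b$ cancels the mean dipole
field in the outgoing field $b-h\sigma$. Since $\int\bar f\zeta\,dt=-1/2$,
\begin{equation}
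\eta\int(\alpha_a^2+\alpha_b^2)\,dt=W+h^2\Bigl(1+\int\zeta^2dt\Bigr).
\end{equation}
This lies between $W$ and $W+2$. By continuity there is a $W\in[M-3,M]$ for which
$\int(\alpha_a^2+\alpha_b^2)\,dt=n$. We take $\xi$ to be the $n$-photon number state
of the mode (\ref{eq:Mode}).

First replace $\xi$ by the coherent state with amplitudes $\lambda\alpha_a$ and
$\lambda\alpha_b$. By the theory of photon counting \cite{mollow1975}, the
unnormalized atomic state for no count in $b$ obeys
\begin{equation}
\label{eq:NoCount}
\dot\rho=\lambda\bar f\,[\sigma^\dagger-\sigma,\rho]+\mathcal D\rho
-h^2\mathcal J\rho,\qquad
\mathcal J\rho=(\sigma-\lambda\zeta)\rho(\sigma^\dagger-\lambda\zeta).
\end{equation}
An excitation left at time $T$ decays into $b$ with probability $h^2$. The
probability of at least one count is therefore exactly $h^2R(u)$, where
$u=\lambda^2$ and
\begin{equation}
\label{eq:Count}
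R(u)=\int_0^T{\rm Tr}\,\mathcal J\rho\,dt+\langle e|\rho(T)|e\rangle .
\end{equation}
The last two terms of Eq.~(\ref{eq:NoCount}) are bounded uniformly in $\eta$ and in
$|u|\le2$. As before, $R$ is entire in $u$ and satisfies Eq.~(\ref{eq:Disc}).

At $u=1$ we use $(\sigma-\zeta)|v\rangle=-\sin^2\bar\theta\,|v_\perp\rangle$. The
integral in Eq.~(\ref{eq:Count}) is then $I+O(T^2)$. The state $|v_\perp\rangle$,
which ends as $|e\rangle$, is populated in first order at the rate
$(1-h^2)\sin^4\bar\theta$. The second term is thus $\eta I+O(T^2)$.
Equation~(\ref{eq:Depoisson}) takes us back to the number state,
\begin{equation}
R_n=(1+\eta)I-\frac{\pi^2}{16n}+O(M^{-3/2})\le\frac{\pi^2}{16M}+O(M^{-3/2}),
\end{equation}
where we used Eq.~(\ref{eq:Sizes}) and $1/n\ge\eta/M$. Since
$\varepsilon_{\rm q}\le(1-\eta)R_n$, this proves the upper bound on
$\varepsilon_{\rm q}$ in Eq.~(\ref{eq:Main}), uniformly in $\eta$.

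\section{Effect of the uncovered solid angle on arbitrary states of light}

We now show that no state does better. The Bloch equations are no longer available,
because the atom can be entangled with light that has not yet arrived. We replace
them by two inequalities that hold for every input. The first says that exciting
the atom takes time, and the second that this time produces an error.

\subsection{Limit on the speed of excitation}

Let $\nu(t)=[\eta\langle a^\dagger(t)a(t)\rangle]^{1/2}$, evaluated in the input
state. Then $\int\nu^2dt\le M$, and $\|c(r)\Psi(s)\|=\nu(r)$ for $r>s$. Fix $s$ and
write, in the basis $|g\rangle,|e\rangle$,
\begin{equation}
U(t,s)=\begin{pmatrix}A&B\\C&D\end{pmatrix}.
\end{equation}
The blocks are field operators of norm at most one. By Eq.~(\ref{eq:Forward}),
\begin{equation}
\label{eq:Blocks}
\dot A=-c^\dagger C,\qquad\dot C=Ac-\tfrac12C,\qquad
\dot B=-c^\dagger D,\qquad\dot D=Bc-\tfrac12D .
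\end{equation}
For $\Psi=\Psi(s)$ the second equation gives $\|C(t)\Psi\|\le\int_s^t\nu\,dr$.
Inserting this in the first yields
\begin{equation}
\label{eq:A}
|1-\langle\Psi|A(t)|\Psi\rangle|\le\frac12\Bigl(\int_s^t\nu\,dr\Bigr)^2 .
\end{equation}

For a rotation by a classical field one would have $B=-C^\dagger$ and
$D=A^\dagger$. The key observation is that these relations nearly hold for the
quantized field, however intense it is. For $X=B+C^\dagger$ and $Y=D-A^\dagger$,
Eq.~(\ref{eq:Blocks}) and its adjoint give
\begin{equation}
\dot X=-c^\dagger Y-\tfrac12C^\dagger,\qquad
\dot Y=Xc-\tfrac12Y-\tfrac12A^\dagger ,
\end{equation}
with $X=Y=0$ at $t=s$. These are the equations for a column of $U$ with a bounded
source. Hence
\begin{equation}
\label{eq:XY}
\begin{pmatrix}X\\Y\end{pmatrix}
=-\frac12\int_s^tU(t,r)\begin{pmatrix}C^\dagger(r)\\A^\dagger(r)\end{pmatrix}dr,
\qquad
\left\|\begin{pmatrix}X\\Y\end{pmatrix}\right\|\le\frac{t-s}{\sqrt2}.
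\end{equation}
The identity can be checked by taking matrix elements between coherent states,
which turns the normally ordered equations into ordinary differential equations.

With $\Psi=|g\rangle\psi_g+|e\rangle\psi_e$ we have
\begin{equation}
{\rm Re}\langle\Psi|U|\Psi\rangle={\rm Re}\bigl[\langle\Psi|A|\Psi\rangle
+\langle\psi_g|X|\psi_e\rangle+\langle\psi_e|Y|\psi_e\rangle\bigr].
\end{equation}
As in geometric speed limits \cite{anandan1990}, we compare this overlap with the
change in population. The Cauchy--Schwarz inequality, applied to the ground and
excited components separately, bounds the left side by
$\cos[\varphi(t)-\varphi(s)]$. Equations~(\ref{eq:A}) and (\ref{eq:XY}) then give
\begin{equation}
\label{eq:Speed}
4\sin^2\frac{\varphi(t)-\varphi(s)}2\le\Bigl(\int_s^t\nu\,dr\Bigr)^2+\sqrt2\,(t-s).
\end{equation}
Over short intervals, and apart from the last term, no state turns the atom faster
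than a classical pulse with the same mean intensity.

\subsection{Losses into the uncovered solid angle}

Let $K(t)$ be the matrix element of $U(0,t)$ between vacuum states of the $b$ modes
in $[t,0]$, and let $E(t)=K^\dagger|g\rangle\langle g|K$. This positive operator
gives the probability that no photon is emitted into $b$ after $t$ and that the
atom ends in $|g\rangle$. Its atomic blocks $E_{gg}$ and $E_{ee}$ act on the light
still to come. An emission into $b$ at time $t$ replaces $\Psi(t)$ by
$-h\sigma\Psi(t)=-h|g\rangle\psi_e(t)$. We sort the failures by the time of the
last such emission and drop those with none. This gives
\begin{equation}
\label{eq:LastJump}
\varepsilon\ge(1-\eta)\int_{-\infty}^0
\langle\psi_e(t)|E_{gg}(t)|\psi_e(t)\rangle\,dt .
\end{equation}

We have to exclude that the remaining light repairs the loss. It cannot serve both
atomic states at once, for the following reason. The operator $K$ obeys
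Eq.~(\ref{eq:Backward}) with $c$ replaced by $\sqrt\eta\,a$. The quantum It\^o
product rule \cite{hudson1984} yields
\begin{equation}
-\dot E=\sqrt\eta\,[E,\sigma^\dagger]\,a+\sqrt\eta\,a^\dagger[\sigma,E]
+\eta\,\sigma^\dagger E\sigma-\tfrac12\{\sigma^\dagger\sigma,E\}.
\end{equation}
The commutators, and with them the field, drop out of the trace over the atom:
\begin{equation}
-\frac{d}{dt}(E_{gg}+E_{ee})=\eta E_{gg}-E_{ee}\ge-(E_{gg}+E_{ee}).
\end{equation}
The trace equals one at $t=0$, so we obtain the operator inequality
\begin{equation}
\label{eq:Trace}
E_{gg}(t)+E_{ee}(t)\ge e^{-|t|}\ge1-|t| .
\end{equation}

It remains to bound $E_{ee}$ from above. Suppose $\varphi(t)>\beta$ and put
$\chi=|e\rangle\psi_e(t)/\sqrt{p(t)}$. The angle $\arccos|\langle\chi|\Psi(t)\rangle|$
equals $\pi/2-\varphi(t)$ and is preserved by $U(0,t)$. The angle between $\Psi(0)$
and its normalized excited component is $\beta$. By the triangle inequality,
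$U(0,t)\chi$ lies within an angle $\pi/2-\varphi(t)+\beta$ of a state with the atom
excited. Therefore
\begin{equation}
\langle\chi|E|\chi\rangle\le\|\langle g|U(0,t)\chi\|^2\le\cos^2[\varphi(t)-\beta].
\end{equation}
By Eq.~(\ref{eq:Trace}), the integrand of Eq.~(\ref{eq:LastJump}) is then at least
$p\,[\sin^2(\varphi-\beta)-|t|]$. It is also nonnegative at all times. With
$[x]_+=\max(x,0)$ and $w=\sin^2[\varphi-\beta]_+\le p$ we arrive at
\begin{equation}
\label{eq:Loss}
\varepsilon\ge(1-\eta)\int_{-\infty}^0w(t)\,\bigl[w(t)-|t|\bigr]_+dt .
\end{equation}
This takes the place of Eq.~(\ref{eq:ClassicalLoss}) for nonclassical light.

\subsection{Lower bound on the error}

For $\eta=1$ the first bound in Eq.~(\ref{eq:Bounds}) is trivial. For $\eta<1$ put
$\delta=\sqrt{\varepsilon/(1-\eta)}$. Equation~(\ref{eq:Loss}) and the continuity
of $p$ exclude $\delta=0$. The claim is that $y=\pi/(4\delta)$ obeys
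$y\le\sqrt M+9$, so we may assume $\delta<1/10$.

We divide the rise of $\varphi$ into steps of size $\delta$. Let $J$ be the integer
part of $(\pi/2-2\beta)/\delta$, so that $J\le2y$. For $j=0,\dots,J$ let $t_j\le0$
be the last time at which $\varphi=\pi/2-\beta-j\delta$. These times exist because
$\varphi$ is continuous and starts at zero, and $t_0=0$. On $[t_j,0]$ we have
$w\ge\cos^2(2\beta+j\delta)$.

Let $M_j=\int_{t_j}^{t_{j-1}}\nu^2dt$ and $\ell=2\sin(\delta/2)$.
Equation~(\ref{eq:Speed}) and the Cauchy--Schwarz inequality give
\begin{equation}
t_{j-1}-t_j\ge\tau_j,\qquad
\tau_j=\frac{\ell^2}{M_j+\sqrt2}\le\frac{\delta^2}{\sqrt2}.
\end{equation}
Lay intervals of lengths $\tau_1,\dots,\tau_J$ end to end, going backwards from
$t=0$. The $j$th lies inside $[t_j,0]$, and the mean of $|t|$ over it is at most
$(j-\frac12)\delta^2/\sqrt2$. Equation~(\ref{eq:Loss}) therefore implies
\begin{equation}
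\delta^2\ge\sum_{j=1}^J\tau_jz_j^2,\qquad
z_j=\Bigl[\cos^2(2\beta+j\delta)-\bigl(j-\tfrac12\bigr)\frac{\delta^2}{\sqrt2}\Bigr]_+ .
\end{equation}
Since $\sum_j\ell^2/\tau_j\le M+\sqrt2J$, a further use of the Cauchy--Schwarz
inequality gives
\begin{equation}
\label{eq:SumUpper}
\ell\sum_jz_j\le\delta\,\bigl(M+2\sqrt2\,y\bigr)^{1/2}.
\end{equation}
On the other hand, $\cos^2$ decreases on $[0,\pi/2]$, so
\begin{equation}
\delta\sum_jz_j\ge\int_{2\beta+\delta}^{\pi/2}\cos^2\!x\,dx-\frac{J^2\delta^3}{2\sqrt2}
\ge\frac\pi4-\sin2\beta-\delta-\frac{\pi^2\delta}{8\sqrt2}.
\end{equation}
With $\sin2\beta\le2\sqrt\varepsilon\le2\delta$ and $\ell/\delta\ge1-\delta^2/24$,
this gives $\ell\sum_jz_j\ge\pi/4-3.9\,\delta>0$. Equation~(\ref{eq:SumUpper}) now
reads $(y-3.9)^2\le M+2\sqrt2\,y$, and hence
\begin{equation}
y\le3.9+\sqrt2+\sqrt{M+13.1}<\sqrt M+9 .
\end{equation}
This proves the first bound in Eq.~(\ref{eq:Bounds}). Together with
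Sec.~\ref{sec:Schemes} it establishes Eq.~(\ref{eq:Main}).

\subsection{Departures from the half-Lorentzian envelope}

The two inequalities also determine the pulse shape. Consider any sequence of input
states, with $\eta<1$ fixed or varying, for which $M\to\infty$ and
$16M\varepsilon/[\pi^2(1-\eta)]\to1$. Put $\kappa_0=4M/\pi$ and rescale the
root-mean-square amplitude as $\tilde\nu(\tau)=\nu(-\tau/\kappa_0)/\kappa_0$. We
show that
\begin{equation}
\label{eq:Shape}
\int_0^\infty\Bigl|\tilde\nu(\tau)-\frac1{1+\tau^2}\Bigr|^2d\tau\to0 .
\end{equation}

Since $\int\tilde\nu^2d\tau\le\pi/4$, every subsequence has a further subsequence
that converges weakly in $L^2$. Its limit $\mu\ge0$ obeys $\int\mu^2d\tau\le\pi/4$.
Let $F(\tau)=\int_0^\tau\mu\,d\tau'$ and $G=\cos^2[\min(F,\pi/2)]$. Apply
Eq.~(\ref{eq:Speed}) to each piece of a fixed partition of $[0,\tau]$. Its last
term vanishes in the limit, and so does $\beta$. Refining the partition afterwards
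gives $\liminf\varphi(-\tau/\kappa_0)\ge\pi/2-F(\tau)$. Equation~(\ref{eq:Loss})
and Fatou's lemma then yield
\begin{equation}
\int_0^\infty G^2d\tau\le\lim\frac{\kappa_0\varepsilon}{1-\eta}=\frac\pi4 .
\end{equation}
The monotonic function $G$ must thus tend to zero, so that
$\int\mu G\,d\tau=\int_0^{\pi/2}\cos^2\!x\,dx=\pi/4$. Consequently
$\int(\mu-G)^2d\tau\le0$. The equation $F'=G$ with $F(0)=0$ has the unique solution
$F=\arctan\tau$, which gives $\mu=1/(1+\tau^2)$. This function has
$\int\mu^2d\tau=\pi/4$, so the convergence holds in norm and Eq.~(\ref{eq:Shape})
follows.

The same conclusion holds for classical light with $16M\varepsilon/\pi^2\to1$. One
only has to replace Eq.~(\ref{eq:Loss}) by Eq.~(\ref{eq:ClassicalLoss}), which
extends to mixtures by convexity.

The cost of keeping the exponential shape can be read off from the coefficient
$0.641$ of Ref.~\cite{rag2017}, to be compared with $\pi^2/16\approx0.617$. For
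coherent light it is only 4\%. For a number state, the best case considered there,
the leading error exceeds the optimum by a factor of about $1+0.039/(1-\eta)$. This
is $1.08$ for half the solid angle and $1.65$ for the value $\eta=0.94$ of a deep
parabolic mirror \cite{wang2011}. It grows without bound as the coverage becomes
complete.

\section{Conclusions}

We have determined how well a pulse of many photons can excite an atom that it
reaches from only part of the solid angle. The one-photon error $1-\eta$, which the
resonator predicts, becomes $\pi^2(1-\eta)/(16\eta N)$. No squeezing, entanglement
or modulation of the pulse lowers the coefficient. Time reversal still supplies an
asymptotically optimal state, with stimulated emission in place of spontaneous
emission and a half Lorentzian in place of the exponential. For fixed $\eta<1$ a
number state in a single mode is enough. At a given small error, nonclassical light
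reduces the required number of photons by the factor $1-\eta$, to leading order.

The coefficient has a simple reading, which was not used in the derivation. If each
of $N$ photons enters the dipole mode with probability $\eta$, their number has the
relative variance $(1-\eta)/(\eta N)$. An angle $\pi/2$ that scales with the square
root of this number has $(\pi/4)^2$ times that variance. The best pulse thus leaves
an error equal to that caused by the partition noise of the total photon number.

The results assume a constant coupling and no return of scattered light to the
atom. They also require the bandwidth $\kappa_0$ to stay within the range of the
two-level and Markov approximations. The constant $9$ in Eq.~(\ref{eq:Bounds}) has
not been optimized, and the exact optimum for a small number $N\ge2$ of photons is
not determined here.

\end{document}
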